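\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vecv}{vec}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Higher-Order Accuracy of the Constrained Bootstrap for Rank Testing without Cram\'er's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
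\maketitle

\begin{abstract}
To test the rank of a mean matrix, or more generally whether a mean lies on a submanifold of codimension $d$, one compares a minimum distance statistic with a chi-squared quantile or with a constrained bootstrap quantile. Portier and Delyon left open whether the bootstrap is really more accurate. The classical theory of such refinements requires Cram\'er's condition, which fails for discrete data and in sliced inverse regression. We show that no condition of this kind is needed once $d\ge13$. For every distribution with finite moments and invertible covariance, the level error of the bootstrap test is $O(n^{-\gamma_d+\eps})$, where $\gamma_d>1$ for $d\ge 13$ and $\gamma_d=2-16/(d+7)$ for $d\ge17$. The error of the chi-squared test is in general of order $n^{-1}$. The reason is that studentization always produces a strongly nondegenerate cubic term, which removes the lattice effects. The underlying Edgeworth expansion applies to other smooth functions of means. For instance, it shows that the Bartlett correction improves the order of accuracy of the multinomial likelihood ratio test with $14$ cells or more.
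\end{abstract}

\section{Introduction}

Let $K_1,\dots,K_n$ be i.i.d.\ random matrices of size $p\times H$ with unknown mean $M_0$. Write $\wh M$ for their average and $\wh\Gamma$ for the empirical covariance of the vectors $\vecv(K_i)$. To decide between
\begin{align}\label{hyp}
H_0:\ \rank(M_0)=m\qquad\text{and}\qquad H_1:\ \rank(M_0)>m,
\end{align}
Cragg and Donald \cite{CD} and Cook and Ni \cite{CN} use the minimum discrepancy statistic
\begin{align}\label{stat}
\wh\Lambda=n\inf_{\rank(M)=m}\vecv(\wh M-M)^T\,\wh\Gamma^{-1}\vecv(\wh M-M).
\end{align}
Under $H_0$ its limit is chi-squared with $d=(p-m)(H-m)$ degrees of freedom, but this limit can be a poor guide in moderate samples. Portier and Delyon \cite{PD} introduced the constrained bootstrap (CS bootstrap), which resamples around the constrained estimator. They proved that it is consistent and observed large gains in simulations. They ended by asking for conditions under which it is provably more accurate than the traditional test. Later work, notably by Chen and Fang \cite{CF}, has extended the first-order theory to matrices of rank less than $m$. To our knowledge the question of accuracy has remained open.

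For a statistic of chi-squared type the term of order $n^{-1/2}$ vanishes by symmetry. The error of the traditional test is therefore of order $n^{-1}$, and one has to show that the bootstrap error is $o(n^{-1})$. The standard tool is an Edgeworth expansion, whose validity rests on Cram\'er's condition
\begin{align}\label{cramer}
\limsup_{|\xi|\to\infty}|\E e^{\ii\xi\cdot X}|<1
\end{align}
for the vector $X$ of variables that are averaged. This condition excludes many uses of rank tests. It fails for contingency tables, for discrete covariates, and for the slice indicators of sliced inverse regression, the application treated in \cite{PD}. The obstacle is also real: a quadratic form in the mean of lattice vectors can have atoms of mass of order $n^{-1}$ in every dimension (Example \ref{ex}).

We prove that the obstacle disappears for the studentized statistic (\ref{stat}). With no assumption of continuity or of non-lattice type, the CS bootstrap quantile $\wh q(\alpha)$ satisfies, under $H_0$ and for every $\eps>0$,
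\begin{align}\label{gamma}
\P\big(\wh\Lambda>\wh q(\alpha)\big)=\alpha+O(n^{-\gamma_d+\eps}),\qquad
\gamma_d=\min\Big\{\frac{d(d-1)}{12d-4},\ 2-\frac{16}{d+7}\Big\}.
\end{align}
The exponent exceeds $1$ as soon as $d\ge13$. It tends to $2$, the exponent that is classical for smooth distributions (Table \ref{tab}). The same holds when the set of matrices of rank $m$ is replaced by any smooth submanifold of codimension $d$.

\begin{table}[h]\centering
\begin{tabular}{c|ccccccc}
$d$&13&15&17&20&25&50&100\\\hline
$\gamma_d$&1.03&1.19&1.33&1.41&1.50&1.72&1.85
\end{tabular}
\caption{Rounded values of the exponent in (\ref{gamma}). The chi-squared test has exponent $1$.}\label{tab}
\end{table}

The proof combines two facts. A nondegenerate cubic term in the Taylor expansion of a statistic can take the place of Cram\'er's condition. And estimating the covariance creates such a term, whatever the distribution and the manifold. The paper is organized as follows:
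\begin{itemize}
\item Section \ref{s2}: the expansion and the accuracy of the CS bootstrap for a general submanifold.
\item Section \ref{s3}: consequences for rank estimation.
\item Section \ref{s4}: application to sufficient dimension reduction.
\end{itemize}
Proofs are in the Appendix.

\section{The constrained bootstrap and its accuracy}\label{s2}

\subsection{Least squares constrained estimation}

In this section the $K_i$ are vectors of $\R^N$, with average $\wh\theta$ and empirical covariance $\wh\Gamma=\ol{KK^T}-\wh\theta\wh\theta^T$. A bar denotes an empirical mean. Given $\M\subset\R^N$, put
\begin{align}\label{L}
L(\theta,\Sigma)=\inf_{\eta\in\M}(\theta-\eta)^T\Sigma^{-1}(\theta-\eta),\qquad \wh\Lambda=nL(\wh\theta,\wh\Gamma),
\end{align}
and let $\wh\theta_c$ be the minimizer in $L(\wh\theta,\wh\Gamma)$. Any measurable convention may be used if a covariance matrix is singular or a minimizer is not well defined, since these events will be negligible. We work under the null hypothesis, with two assumptions.
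\begin{enumerate}[({A}1)]
\item The $K_i$ are i.i.d., with finite moments of all orders, mean $\theta_0$ and invertible covariance $\Gamma$.
\item $\theta_0\in\M$, and in a neighbourhood of $\theta_0$ the set $\M$ is a $C^\infty$ submanifold of codimension $d\ge2$.
\end{enumerate}
We write $G_d$ for the chi-squared distribution function with $d$ degrees of freedom, and $c_\alpha$ for its quantile of order $1-\alpha$.

\subsection{Earlier results on higher-order accuracy}

Three lines of work are relevant.
\begin{enumerate}[(i)]
\item \emph{Smooth distributions.} Under (\ref{cramer}), expansions for functions of means are due to Bhattacharya and Ghosh \cite{BG}, and to Chandra and Ghosh \cite{CG} for chi-squared limits. Their use for the bootstrap is developed in \cite{Beran,Hall}, and for recentred moment conditions in \cite{HH}. The parity argument that leads to errors of order $n^{-2}$ appears in \cite{BH}.

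\item \emph{Weaker smoothness.} It may suffice that one coordinate is smooth conditionally on the others \cite{BaiRao}, or that a quantitative weakening of (\ref{cramer}) holds \cite{AP}. For Student's statistic, a non-lattice law gives a bootstrap error $o(n^{-1/2})$ \cite{BP}. None of these results covers lattice data. For the standardized mean of such data, Singh \cite{Singh} showed that the bootstrap does not improve the order of the normal approximation.

\item \emph{Arbitrary distributions.} Bentkus and G\"otze \cite{BeG} obtained the rate $O(n^{-1})$ for quadratic forms in dimension at least $9$, and G\"otze and Zaitsev \cite{GZ} lowered the dimension to $5$. This rate cannot be improved in general. For multinomial goodness-of-fit statistics, the known expansions contain an additional lattice point term \cite{Yarnold,SF}, and its estimates, such as those of \cite{UZ}, do not make it $o(n^{-1})$. Frydenberg and Jensen \cite{FJ} questioned whether the Bartlett correction improves the order of the error in the discrete case.
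\end{enumerate}
Our method belongs to the third line. We bound characteristic functions by Weyl differencing, as Birch \cite{Birch} did for forms in many variables. Its probabilistic version is G\"otze's symmetrization inequality \cite{G79}, which has been applied to polynomials of higher degree in \cite{GPU}. What we add is the use of the cubic term to pass the $n^{-1}$ barrier, and the proof that this term is always available after studentization.

\subsection{An expansion without Cram\'er's condition}

We measure the nondegeneracy of a cubic term by a notion due to Strassen \cite{Strassen}.

\begin{definition}
A trilinear form $C$ on $\R^D$ has \emph{subrank at least $r$} if there are vectors $a_i,b_i,c_i$, $1\le i\le r$, such that $C[a_i,b_j,c_k]$ equals $1$ when $i=j=k$ and $0$ otherwise.
\end{definition}

\begin{theorem}\label{thE}
Let $X_1,\dots,X_n$ be i.i.d.\ centred vectors of $\R^D$ with invertible covariance and finite moments of all orders. Let $R$ be a $C^\infty$ map from a neighbourhood of $0$ to $\R^d$, $d\ge2$, such that $R(0)=0$ and $\mathrm DR(0)X_1$ has identity covariance. Let $T$ be a statistic equal to $n|R(\ol X)|^2$ when $\ol X$ is in this neighbourhood. If the third derivative of $|R|^2$ at $0$ has subrank at least $r\ge1$, then for every $\eps>0$,
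\begin{align*}
\sup_x\Big|\P(T\le x)-G_d(x)-\frac{\pi(x)}n\Big|=O(n^{-\gamma+\eps}),\qquad
\gamma=\min\Big\{\frac{dr}{8d+4r},\ \frac{2r}{r+8}\Big\}.
\end{align*}
The bounded Lipschitz function $\pi$ is the term of order $n^{-1}$ in the formal Edgeworth expansion, given in (\ref{pi}).
\end{theorem}

For $r=d-1$ the exponent is the $\gamma_d$ of (\ref{gamma}). The next example shows that neither the cubic term nor a lower bound on $d$ can be dispensed with.

\begin{example}\label{ex}
Let $X_1$ be uniform on $\{-1,1\}^d$ and $T=n|\ol X|^2$. Then $nT$ is an integer and $\P(T\le2d)\ge1/2$, so $T$ has an atom of mass at least $1/(4dn+2)$. No continuous function approximates its distribution function within $o(n^{-1})$, however large $d$ is. Next, if $X_1$ takes $d+1$ values, then any function of $\ol X$ has an atom of mass at least $cn^{-d/2}$, with $c>0$. So for $d\le2$ a remainder $o(n^{-1})$ is impossible in general, even with a cubic term.
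\end{example}

Before returning to $\wh\Lambda$, we record a consequence for the question of \cite{FJ}.

\begin{corollary}\label{bart}
Let $\wh\nu$ be the vector of frequencies in $n$ multinomial trials with positive cell probabilities $\nu_1,\dots,\nu_{d+1}$, $d\ge2$. Put $\mathrm{LR}=2n\sum_i\wh\nu_i\log(\wh\nu_i/\nu_i)$ and $b=(\sum_i\nu_i^{-1}-1)/(6d)$. Then for every $\eps>0$,
\begin{align*}
\sup_x\Big|\P\Big(\frac{\mathrm{LR}}{1+b/n}\le x\Big)-G_d(x)\Big|=O(n^{-\gamma_d+\eps}).
\end{align*}
In particular the error is $o(n^{-1})$ when there are at least $14$ cells.
\end{corollary}

\subsection{The constrained bootstrap}

The procedure of \cite{PD} leaves the resampling scheme free. We use Efron's scheme and studentize in each resample.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{The studentized CS bootstrap}

Draw $K_1^*,\dots,K_n^*$ with replacement from the sample, and let $\Gamma^*$ be their empirical covariance. Set
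\begin{align*}
\theta_0^*=\wh\theta_c+(\ol{K^*}-\wh\theta),\qquad \Lambda^*=nL(\theta_0^*,\Gamma^*).
\end{align*}
Reject $H_0$ if $\wh\Lambda>\wh q(\alpha)$, where $\wh q(\alpha)=\inf\{x:\P^*(\Lambda^*\le x)\ge1-\alpha\}$ and $\P^*$ is the probability given the sample.}}
\medskip

Let $\mathcal P_0$ be the space of centred polynomials in $K_1$ of degree at most $2$, viewed as a subspace of $L^2$. Let $X_1$ be an orthonormal basis of $\mathcal P_0$, and $X_i$ the same polynomials evaluated at $K_i$. The following lemma is the reason why nothing has to be assumed about the support of the observations.

\begin{lemma}\label{lemsub}
Under (A1) and (A2), $\wh\Lambda$ satisfies the assumptions of Theorem \ref{thE} with these vectors $X_i$ and with $r=d-1$.
\end{lemma}

We can now state the main result. Let $q_n(\alpha)$ be the exact quantile of order $1-\alpha$ of $\wh\Lambda$.

\begin{theorem}\label{main}
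Assume (A1) and (A2). For every $\alpha\in(0,1)$ and $\eps>0$,
\begin{align}
\P\big(\wh\Lambda>c_\alpha\big)&=\alpha-\pi(c_\alpha)/n+O(n^{-\gamma_d+\eps}),\label{m1}\\
\P\big(\wh\Lambda>\wh q(\alpha)\big)&=\alpha+O(n^{-\gamma_d+\eps}),\label{m2}
\end{align}
and
\begin{align}\label{m3}
\sup_x\big|\P^*(\Lambda^*\le x)-\P(\wh\Lambda\le x)\big|+|\wh q(\alpha)-q_n(\alpha)|=O_\P\big(n^{-3/2}+n^{-\gamma_d+\eps}\big).
\end{align}
If $d\ge26$, then $n^{3/2}(\wh q(\alpha)-q_n(\alpha))$ converges in law to a centred, possibly degenerate, normal variable.
\end{theorem}

The relation $\wh q(\alpha)=q_n(\alpha)+o_\P(n^{-1/2})$ asked for in \cite{PD} thus holds for every distribution satisfying (A1) when $d\ge7$. When $d\ge13$, the bootstrap has a smaller order of error than the traditional test unless $\pi(c_\alpha)=0$. This coefficient does not vanish in general. For Gaussian data and $\M=\{\theta_0\}$, the exact law of Hotelling's statistic gives $\pi(x)=-x(x+d+2)G_d'(x)/2$, and $\pi$ is the same for any discrete law with the same moments up to order $10$.

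\begin{remark}\label{remC}
Suppose that a basis of the centred polynomials in $K_1$ of degree at most $10$ satisfies (\ref{cramer}). Then (\ref{m1})--(\ref{m3}) hold with $2$ in place of $\gamma_d$, for every $d\ge2$. This is what the classical theory leads one to expect. The short additional argument is at the end of the Appendix.
\end{remark}

\section{Rank estimation with hypothesis testing}\label{s3}

We return to (\ref{hyp}). In tables of frequencies, some entries of $K_i$ add up to one and the covariance is singular. We therefore allow $K_i$ to lie in a known affine hyperplane $\mathcal A$ that does not contain $0$. In that case (\ref{stat}) is computed in affine coordinates on $\mathcal A$, with $M$ restricted to $\mathcal A$. The choice of coordinates does not affect the statistic.

\begin{proposition}\label{proprank}
Let the $K_i$ have finite moments of all orders, and a covariance that is invertible on $\R^{p\times H}$ or on the direction space of $\mathcal A$, as the case may be. If $\rank(M_0)=m$ and $d=(p-m)(H-m)\ge2$, then Theorem \ref{main} applies to the statistic (\ref{stat}).
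\end{proposition}

Indeed, the matrices of rank $m$ form a smooth submanifold of codimension $d$. This manifold is a cone, so its tangent space at $M_0$ contains $M_0$. Since $M_0\in\mathcal A$ and $0\notin\mathcal A$, the manifold meets $\mathcal A$ transversally, and the intersection has codimension $d$ in $\mathcal A$.

\begin{example}
Let $M_0$ be a $p\times H$ table of positive probabilities, and let $K_i$ be the indicator of the cell of the $i$th observation. Then (\ref{stat}) is Neyman's minimum modified chi-squared statistic, and $m=1$ is the hypothesis of independence. The data are purely lattice. Yet for a $5\times5$ table, where $d=16$, the CS bootstrap test of independence has level error $O(n^{-1.27})$.
\end{example}

\section{Application to sufficient dimension reduction}\label{s4}

In sliced inverse regression \cite{Li}, one observes a predictor $Z\in\R^p$ and a response whose range is cut into $H$ fixed slices. Let $\Psi\in\R^H$ be the vector of slice indicators. Under the usual linearity and coverage conditions, the dimension of the central subspace is the rank of $\cov(Z,\Psi)$. To express this rank through a mean, put
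\begin{align*}
K=\begin{pmatrix}1\\Z\end{pmatrix}\Psi^T\in\R^{(p+1)\times H}.
\end{align*}
The column of $\E K$ indexed by a slice is the vector $(1,\E[Z\,|\,\text{slice}])$ multiplied by the probability of that slice. Hence $\rank(\E K)=1+\rank\cov(Z,\Psi)$. The first row of $K$ adds up to one. It is also lattice, so (\ref{cramer}) fails whatever the law of $Z$.

\begin{proposition}
Assume that $Z$ has finite moments of all orders, that every slice has positive probability, and that the covariance of $Z$ within every slice is invertible. If $\cov(Z,\Psi)$ has rank $m$ and $d=(p-m)(H-1-m)\ge2$, then Theorem \ref{main} applies to the test of $\rank(\E K)=m+1$.
\end{proposition}

To apply Proposition \ref{proprank}, we only need to check the covariance. If a linear form in $K$ is almost surely constant, its coefficients on $Z$ vanish in every slice, and the remaining coefficients are then equal. So it is a multiple of the sum of the first row.

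The predictors may be continuous, discrete or mixed. For $(p,H,m)=(6,5,1)$, the dimensions of the simulations in \cite{PD}, we get $d=15$ and a level error $O(n^{-1.19})$. The test is not identical to the one simulated there, which is built on the empirical version of $\cov(Z,\Psi)$ and uses independent multipliers.

\section{Concluding remarks}

The results can be summarized in three points.
\begin{enumerate}
\item For $d\ge13$, the CS bootstrap removes the $n^{-1}$ error of the chi-squared test under moment conditions alone.
\item The smoothing comes from the statistic itself. No noise has to be added to discrete data.
\item For another smooth function of means, Theorem \ref{thE} reduces the validity of the expansion to an algebraic property of its third derivative.
\end{enumerate}

Several questions remain. We do not know the smallest $d$ for which the remainder is always $o(n^{-1})$; for the expansion it lies between $3$ and $13$. We do not claim that $\gamma_d$ is optimal, and reaching $n^{-2}$ by this method would require the quartic term. Theorem \ref{main} concerns a fixed distribution at a smooth point of $\M$, and is not uniform near matrices of lower rank. Finally, we have not treated the two other statistics of \cite{PD}.

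\section*{Appendix}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $n$, $t$ and $x$, and $c$ denotes a small positive constant. The number $\delta>0$ is small and is chosen last, in terms of $\eps$. In an exponent, $O(\delta)$ is a multiple of $\delta$ that depends only on the dimensions. The number $A$ is as large as we wish. An event is \emph{overwhelming} if it has probability $1-O(n^{-A})$. We split vectors as $u=(u',u'')$ with $u'\in\R^d$.

\subsection*{A uniform version of Theorem \ref{thE}}

To cover the bootstrap, we let the law of the i.i.d.\ vectors $X_i\in\R^D$ and a map $\Phi=(\Phi',\Phi''):\R^D\to\R^d\times\R^{D-d}$ depend on $n$. Put $Q=|\Phi'|^2$. We assume the following, with bounds independent of $n$.
\begin{enumerate}[(U1)]
\item $X_1$ is centred, its covariance is at least $cI$, and each of its moments is bounded.
\item $\Phi$ is $C^\infty$, $\Phi(0)=0$ and $\|\mathrm D\Phi-I\|\le1/2$. Each derivative of $\Phi$ of order at least $1$, and each derivative of $Q$ of order at least $2$, is bounded on $\R^D$.
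\item $\|\mathrm D^jQ(0)-C_j\|\lesssim n^{-1/2+\delta}$ for $j=2,3$, where $C_2$ is a fixed bilinear form of rank $d$ and $C_3$ is a fixed trilinear form of subrank at least $r$.
\end{enumerate}
By (U1) and Rosenthal's inequality, the sums $k^{-1/2}\sum_{i\le k}X_i$ have bounded moments uniformly in $k$. So they are at most $n^\delta$ on an overwhelming event. By Taylor's formula,
\begin{align}\label{cf}
|\E e^{\ii\xi\cdot X_1}|\le e^{-c|\xi|^2}\qquad\text{for }|\xi|\le c.
\end{align}
By (U2), $\Phi$ is a diffeomorphism and the derivatives of $\Phi^{-1}$ are bounded. Fix $v\in\R^D$ and put
\begin{align*}
S=n^{-1/2}\sum_{i=1}^nX_i,\qquad U=\sqrt n\,\Phi(S/\sqrt n),\qquad T_v=|U'|^2-n^{-3/2}v\cdot U.
\end{align*}
The vector $v$ is needed only for (\ref{m2}). We have $T_v=f(S)$ with $f(s)=nQ(s/\sqrt n)-n^{-1}v\cdot\Phi(s/\sqrt n)$. This function satisfies $f(0)=0$, $|\nabla f(s)|\lesssim1+|s|$, and
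\begin{align}\label{der}
\|\mathrm D^lf\|\lesssim n^{1-l/2}\ \ (l\ge2),\qquad
\mathrm D^jf(s)=n^{1-j/2}\big(C_j+O(n^{-1/2+\delta})\big)\ \ (j=2,3,\ |s|\lesssim n^\delta).
\end{align}

Let $h=n^{-1/2}$. The formal Edgeworth density of $S$ is $\psi_h=(1+hp_1+h^2p_2+h^3p_3)\psi_0$. Here $\psi_0$ is the centred normal density with the covariance of $X_1$, and $p_k$ is a polynomial with the parity of $k$, whose coefficients are smooth functions of the moments of $X_1$ of order at most $5$. It has integral $1$. We use the following classical bound, which needs only (U1) and no smoothness \cite[Section 9]{BR}:
\begin{align}\label{BR}
\int_{|\xi|\le c\sqrt n}\Big|\E e^{\ii\xi\cdot S}-\int e^{\ii\xi\cdot s}\psi_h(s)\,\dd s\Big|\,\dd\xi\lesssim n^{-2}.
\end{align}
The corresponding formal density of $U$ and formal distribution function of $T_v$ are
\begin{align*}
w_h(u)=\psi_h\big(\Phi^{-1}(hu)/h\big)\,|\det\mathrm D\Phi^{-1}(hu)|,\qquad
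F_v(x)=\int 1\{|u'|^2-h^3v\cdot u\le x\}\,w_h(u)\,\dd u.
\end{align*}
The vector $\Phi^{-1}(hu)/h=\int_0^1\mathrm D\Phi^{-1}(\lambda hu)u\,\dd\lambda$ has norm at least $2|u|/3$, and its derivatives grow polynomially in $u$. Hence $w_h(u)$ is smooth in $(h,u)\in[-1,1]\times\R^D$, and each of its derivatives is $O(e^{-c|u|^2})$. Completing the square in $u'$ and using polar coordinates, we see that $F_v$ has a bounded Lipschitz constant, because $d\ge2$.

Moreover $w_{-h}(-u)=w_h(u)$, so $F_0(x)$ is an even function of $h$. If $\mathrm D\Phi'(0)X_1$ has identity covariance, it follows that, uniformly in $x$,
\begin{align}\label{pi}
F_0(x)=G_d(x)+\frac{\pi(x)}n+O(n^{-2}),\qquad \pi(x)=\frac12\int_{|u'|^2\le x}\partial_h^2w_h(u)\big|_{h=0}\,\dd u.
\end{align}
The function $\pi$ is bounded and Lipschitz.

\begin{proposition}\label{core}
Let $\gamma$ be as in Theorem \ref{thE}. For every $\eps>0$ there is $\delta>0$ such that (U1)--(U3) imply
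\begin{align*}
\sup_x|\P(T_v\le x)-F_v(x)|\lesssim n^{-\gamma+\eps}.
\end{align*}
The constant depends on the law of $X_1$ and on $\Phi$ only through $C_2$, $C_3$ and finitely many of the bounds in (U1)--(U3).
\end{proposition}

We need two lemmas. Put $r_2=d$, $r_3=r$ and $\varphi(t)=\E e^{\ii tT_v}$. A superscript $\circ$ denotes an independent copy.

\begin{lemma}\label{ball}
Let $j\in\{2,3\}$ and $1\le k\le n$. Let $W_1,\dots,W_{j-1}$ be independent copies of $W=k^{-1/2}\sum_{i\le k}(X_i-X_i^\circ)$. If $\eta\ge n^{3\delta}/\sqrt k$, then
\begin{align*}
\P\big(|C_j[W_1,\dots,W_{j-1},\cdot\,]|\le\eta\big)\lesssim(\eta\log n)^{r_j}.
\end{align*}
\end{lemma}

\begin{proof}
We may assume $\eta\le1$. Below, $\zeta,\zeta_1,\zeta_2$ are independent standard normal vectors of the appropriate sizes. For a matrix $B$ with singular values $s_i(B)$, put
\begin{align*}
e(B)=\E\exp(-|B\zeta|^2/\eta^2)=\prod_i\big(1+2s_i(B)^2/\eta^2\big)^{-1/2}.
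\end{align*}
Since $s_i(B_1BB_2)\le\|B_1\|\,\|B_2\|\,s_i(B)$, we have
\begin{align}\label{restr}
e(B)\lesssim e(B_1BB_2)\qquad\text{for bounded matrices }B_1,B_2.
\end{align}
This is a Gaussian analogue of the monotonicity of the analytic rank of a tensor \cite{Lovett}. Next, if $\|B\|\lesssim n^\delta$, then
\begin{align}\label{comp}
\E\exp(-|BW|^2/\eta^2)=\E\exp(\ii\sqrt2\,\zeta\cdot BW/\eta)\le\E\exp(-c|B^T\zeta|^2/\eta^2)+O(n^{-A})\lesssim e(B)+n^{-A}.
\end{align}
For the middle step, note that $|B^T\zeta|/(\eta\sqrt k)\lesssim n^{-\delta}$ on the overwhelming event $|\zeta|\le n^\delta$, so that (\ref{cf}) applies to each summand of $W$.

For $j=2$, (\ref{comp}) bounds the probability by a multiple of $e(C_2)+n^{-A}\lesssim\eta^d$. For $j=3$, apply (\ref{comp}) to $W_1$ given $W_2$, on the event $|W_2|\le n^\delta$. Then apply it to $W_2$ given the resulting normal vector $\zeta_1$, on the event $|\zeta_1|\le n^\delta$. The probability is thus at most a multiple of
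\begin{align*}
\E\exp\big(-|C_3[\zeta_1,\zeta_2,\cdot\,]|^2/\eta^2\big)+n^{-A}.
\end{align*}
Let $a_i,b_i,c_i$ be the vectors in the definition of the subrank. Use (\ref{restr}) given $\zeta_2$ to restrict the first argument to the span of the $a_i$ and to evaluate the third at the $c_i$. Use it again to restrict the second argument to the span of the $b_i$. The expectation is then at most a multiple of
\begin{align*}
\E\exp\Big(-\sum_{i=1}^r\zeta_{1i}^2\zeta_{2i}^2/\eta^2\Big)=\Big(\E(1+2\zeta_{11}^2/\eta^2)^{-1/2}\Big)^r\lesssim\big(\eta\log(2+1/\eta)\big)^r.
\end{align*}
We conclude because $\eta\ge n^{-1/2}$.
\end{proof}

\begin{lemma}\label{decay}
For $t\ge1$,
\begin{align*}
|\varphi(t)|^2\lesssim n^{O(\delta)}\Big(\frac1t+\frac tn\Big)^d
\qquad\text{and}\qquad
|\varphi(t)|^4\lesssim n^{O(\delta)}\Big(\frac{\sqrt n}t+\frac{\sqrt t}n\Big)^r.
\end{align*}
\end{lemma}

\begin{proof}
Take $j=2$ for the first bound and $j=3$ for the second. We may assume that $n$ is large and that $t\le n^{j-1-3\delta}$, since otherwise the bound is trivial. Let $k$ be the largest integer in $[1,n/3]$ such that
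\begin{align*}
\beta:=t\,(\sqrt k/n)^{j-1}\le n^{-3\delta}.
\end{align*}

\emph{Step 1: differencing.} Split $S=V_0+V_1+\dots+V_{j-1}+V_*$ into independent partial sums. Here $V_0$ has $\lfloor n/3\rfloor$ terms, each of $V_1,\dots,V_{j-1}$ has $k$ terms, and $V_*$ has the rest. Apply the Cauchy--Schwarz inequality $j-1$ times, each time duplicating one of $V_1,\dots,V_{j-1}$. This gives
\begin{align}\label{weyl}
|\varphi(t)|^{2^{j-1}}\le\E e^{\ii\omega(V_0)},
\end{align}
where $\omega$ is an iterated difference of $tf$, namely
\begin{align*}
\omega(z)=t\int_{[0,1]^{j-1}}\mathrm D^{j-1}f\Big(z+V_*+\sum_i\big(\lambda_iV_i+(1-\lambda_i)V_i^\circ\big)\Big)\big[V_1-V_1^\circ,\dots,V_{j-1}-V_{j-1}^\circ\big]\,\dd\lambda.
\end{align*}
The vectors $W_i=\sqrt{n/k}\,(V_i-V_i^\circ)$ are as in Lemma \ref{ball}. We condition on everything except $V_0$. We work on the overwhelming event where $|V_*|\le n^\delta$ and $|V_i|,|V_i^\circ|\le n^\delta\sqrt{k/n}$ for $1\le i<j$. By (\ref{der}), we have $\nabla\omega(0)=\sqrt n\,\xi$ with
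\begin{align}\label{xi}
\xi=\beta\big(C_j[W_1,\dots,W_{j-1},\cdot\,]+O(n^{-1/2+3\delta})\big),\qquad |\xi|\lesssim\beta n^{2\delta}\le n^{-\delta}.
\end{align}
With $\kappa=n^{-\delta/2}$, (\ref{der}) also gives, on the whole of $\R^D$,
\begin{align}\label{om}
\|\mathrm D^l\omega\|\lesssim\beta n^{2\delta}n^{1-l/2}\le\kappa^l\qquad(l\ge2).
\end{align}

\emph{Step 2: cancellation in $V_0$.} We claim that the conditional expectation of $e^{\ii\omega(V_0)}$ is $O(n^{-A})$ if $\sqrt n|\xi|\ge n^\delta/2$. Put $\rho(z)=\omega(z)-\omega(0)-\sqrt n\,\xi\cdot z$. By (\ref{om}), $|\nabla\rho(z)|\lesssim\kappa|z|$, and the derivatives of order $l$ of $e^{\ii\rho}$ are $O(\kappa^l(1+|z|)^l)$. Let $P_l$ be the Taylor polynomial of $e^{\ii\rho}$ at $0$ of degree $l-1$. Its coefficients are bounded, and
\begin{align*}
\E_{V_0}|e^{\ii\rho(V_0)}-P_l(V_0)|\lesssim\kappa^l\,\E(1+|V_0|)^{2l}\lesssim n^{-A}
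\end{align*}
for a large fixed $l$. Now expand $P_l(V_0)$ into $O(n^l)$ monomials in the coordinates of the $X_i$. Each involves fewer than $l$ indices $i$. By independence and (\ref{cf}),
\begin{align*}
\big|\E_{V_0}P_l(V_0)e^{\ii\sqrt n\,\xi\cdot V_0}\big|\lesssim n^l\,|\E_{X_1} e^{\ii\xi\cdot X_1}|^{\lfloor n/3\rfloor-l}\lesssim n^le^{-cn^{2\delta}}.
\end{align*}
This proves the claim.

\emph{Step 3: conclusion.} Put $\eta=n^\delta/(\beta\sqrt n)+n^{3\delta}/\sqrt k$, so that $\eta\ge n^{-1/2+4\delta}$. By (\ref{xi}), Step 2 applies whenever $|C_j[W_1,\dots,W_{j-1},\cdot\,]|>\eta$. So (\ref{weyl}) and Lemma \ref{ball} give
\begin{align*}
|\varphi(t)|^{2^{j-1}}\lesssim(\eta\log n)^{r_j}.
\end{align*}
If $k=\lfloor n/3\rfloor$, then $\beta\asymp tn^{-(j-1)/2}$ and $k^{-1/2}\asymp n^{-1/2}$. Otherwise $\beta\asymp n^{-3\delta}$ and $k^{-1/2}\lesssim n^{3\delta}t^{1/(j-1)}/n$. In both cases
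\begin{align*}
\eta\lesssim n^{O(\delta)}\big(n^{j/2-1}/t+t^{1/(j-1)}/n+n^{-1/2}\big).
\end{align*}
The last term is at most the sum of the other two, as one sees by comparing $t$ with $n^{(j-1)/2}$.
\end{proof}

\subsection*{Proof of Proposition \ref{core}}

Let $\varphi_0(t)=\int e^{\ii tf(s)}\psi_h(s)\,\dd s$ be the Fourier--Stieltjes transform of $F_v$. Since $F_v$ is Lipschitz and has total mass $1$, Esseen's smoothing inequality \cite[Chapter V]{Petrov} gives
\begin{align}\label{ess}
\sup_x|\P(T_v\le x)-F_v(x)|\lesssim\int_0^{n^\gamma}|\varphi(t)-\varphi_0(t)|\,\frac{\dd t}t+n^{-\gamma}.
\end{align}
As $|f(s)|\lesssim1+|s|^2$, we have $|\varphi(t)-\varphi_0(t)|\lesssim t$. The range $t\le n^{-2}$ therefore contributes $O(n^{-2})$. It suffices to show that $|\varphi-\varphi_0|\lesssim n^{-\gamma+O(\delta)}$ on the rest of the range.

\emph{Low frequencies: $t\le n^{1/2-\delta}$.} Let $\chi$ be a smooth function with compact support, equal to $1$ on the unit ball. Put $g_t(s)=e^{\ii tf(s)}\chi(sn^{-\delta/2})$. Replacing $e^{\ii tf}$ by $g_t$ changes $\varphi(t)$ and $\varphi_0(t)$ by $O(n^{-A})$. The derivatives of $g_t$ of order $l$ are $O(n^{l(1-\delta)/2})$, so its Fourier transform satisfies, for every $l$,
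\begin{align*}
|\wh g_t(\xi)|\lesssim n^{D\delta/2}\min\big\{1,\ (n^{(1-\delta)/2}/|\xi|)^l\big\}.
\end{align*}
Write $\E g_t(S)-\int g_t\psi_h$ by Fourier inversion. The region $|\xi|>c\sqrt n$ contributes $O(n^{-A})$ if $l$ is large. By (\ref{BR}), the region $|\xi|\le c\sqrt n$ contributes $O(n^{-2+D\delta/2})$. This is enough, since $\gamma<2$.

\emph{High frequencies: $t=n^\tau$ with $1/2-\delta\le\tau\le\gamma$.} We bound $\varphi_0$ and $\varphi$ separately. In the variable $u$ we have $\varphi_0(t)=\int e^{\ii t(|u'|^2-h^3v\cdot u)}w_h(u)\,\dd u$. Fix $u''$ and complete the square in $u'$. The Fourier transform of $e^{\ii t|u'|^2}$ has modulus $Ct^{-d/2}$, and the derivatives of $w_h$ have Gaussian decay. Parseval's formula thus gives $|\varphi_0(t)|\lesssim t^{-d/2}\le n^{-d/4+O(\delta)}$, and $d/4\ge\gamma$.

Put $\tau_1=(4d+r)/(4d+2r)\in(1/2,1)$. By Lemma \ref{decay}, $|\varphi(t)|\lesssim n^{-\sigma(\tau)+O(\delta)}$, where
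\begin{align*}
\sigma(\tau)=\begin{cases}
d\min(\tau,1-\tau)/2&\text{if }\tau\le\tau_1,\\
r(\tau-1/2)/4&\text{if }\tau_1\le\tau\le1,\\
r(2-\tau)/8&\text{if }\tau\ge1.
\end{cases}
\end{align*}
On $[1/2,1]$ the minimum of $\sigma$ is $\sigma(\tau_1)=dr/(8d+4r)\ge\gamma$. On $[1/2-\delta,1/2]$ we have $\sigma\ge d/4-O(\delta)$. For $1\le\tau\le\gamma$ we have $\sigma(\tau)\ge r(2-\gamma)/8\ge\gamma$, because $\gamma\le2r/(r+8)$.

We conclude by choosing $\delta$ small in terms of $\eps$. For given $\delta$ and $A$, only finitely many moments and derivatives have been used. \qed

\subsection*{Proof of Theorem \ref{thE}}

After a linear change of coordinates, $X_1$ has identity covariance and $\mathrm DR(0)x=x'$. Put $\Phi_{\rm loc}(x)=(R(x),x'')$ and $J=\mathrm D\Phi_{\rm loc}(0)$. For a small fixed $a>0$, define
\begin{align}\label{ext}
\Phi(x)=Jx+\chi(x/a)\big(\Phi_{\rm loc}(x)-Jx\big).
\end{align}
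Here $J=I$. The second term has derivative $O(a)$ and compact support, so (U2) holds. Conditions (U1) and (U3) are immediate, with $C_j=\mathrm D^jQ(0)$. On the overwhelming event $|\ol X|\le a$ we have $T=T_0$. The result follows from Proposition \ref{core} and (\ref{pi}). \qed

\subsection*{Proof of Corollary \ref{bart}}

On the space $\{x\in\R^{d+1}:\sum_ix_i=0\}$, put $Q(x)=2\sum_i(\nu_i+x_i)\log(1+x_i/\nu_i)$. Half its Hessian at $0$ is the inverse of the multinomial covariance. By the Morse lemma, $Q=|R|^2$ near $0$, with $R$ as in Theorem \ref{thE}. The third derivative is $\mathrm D^3Q(0)[x,y,z]=-2\sum_ix_iy_iz_i/\nu_i^2$. With $(e_i)$ the canonical basis and $1\le i\le d-1$, the vectors
\begin{align*}
a_i=e_i-e_{d+1},\qquad b_i=e_i-e_d,\qquad c_i=-\tfrac12\nu_i^2(e_i-e_{d+1})
\end{align*}
show that its subrank is at least $d-1$. The formal Edgeworth term of order $n^{-1}$ was computed in \cite{SF}:
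\begin{align*}
\pi(x)=\frac1{12}\Big(1-\sum_i\nu_i^{-1}\Big)\big(G_d(x)-G_{d+2}(x)\big)=-b\,xG_d'(x).
\end{align*}
It cancels when Theorem \ref{thE} is applied at the point $(1+b/n)x$. \qed

\subsection*{Proof of Lemma \ref{lemsub}}

By affine invariance we may assume that $\theta_0=0$ and $\Gamma=I$, and that near $0$ the set $\M$ is a graph $\{\eta'=g(\eta'')\}$ with $g(0)=0$ and $\mathrm Dg(0)=0$. Write $K=(K',K'')$ for a generic observation. We may take the first $d$ coordinates of $X$ to be $K'$.

\emph{Step 1: a smooth square root.} Let $(\theta,\Sigma)$ be close to $(0,I)$. Since $0\in\M$, the infimum in (\ref{L}) may be restricted to a small neighbourhood of $0$. By the implicit function theorem it is attained at a unique point $\eta=\eta(\theta,\Sigma)$, which depends smoothly on $(\theta,\Sigma)$. Put $E=(I_d,-\mathrm Dg(\eta''))$. The first-order condition says that $\theta-\eta$ is in the range of $\Sigma E^T$. Hence
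\begin{align}\label{root}
L(\theta,\Sigma)=|\mathcal R(\theta,\Sigma)|^2,\qquad \mathcal R(\theta,\Sigma)=(E\Sigma E^T)^{-1/2}E(\theta-\eta).
\end{align}
If $\theta\in\M$, then $\mathcal R(\theta,\Sigma)=0$ for all such $\Sigma$. At such a point $\mathrm D_\theta\mathcal R=(E\Sigma E^T)^{-1/2}E$, because $E$ annihilates the tangent space.

Identify $x\in\R^D$ with the polynomial $\rho=x\cdot X\in\mathcal P_0$, and put
\begin{align*}
\theta(x)=\E[\rho K],\qquad B(x)=\E[\rho KK^T],\qquad \Sigma(x)=I+B(x)-\theta(x)\theta(x)^T.
\end{align*}
The entries of $K$ and of $KK^T-I$ belong to $\mathcal P_0$, so $\wh\theta=\theta(\ol X)$ and $\wh\Gamma=\Sigma(\ol X)$ almost surely. Therefore $\wh\Lambda=n|R(\ol X)|^2$ for small $\ol X$, with $R(x)=\mathcal R(\theta(x),\Sigma(x))$. We have $R(0)=0$ and $\mathrm DR(0)X=K'$, which has identity covariance.

\emph{Step 2: the cubic term.} Write $\theta=\theta(x)$, and let $B'$ be the upper left $d\times d$ block of $B(x)$. Consider the objective in (\ref{L}) as a function of $\eta''$. At $\eta''=\theta''$ its gradient is $O(|x|^2)$ and its Hessian is $2I+O(|x|)$. Its value at this point thus exceeds the minimum by $O(|x|^4)$. Since $\Sigma(x)^{-1}=I-B(x)+O(|x|^2)$, we get
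\begin{align*}
|R(x)|^2=|\theta'|^2-\theta'^TB'\theta'-\theta'\cdot\mathrm D^2g(0)[\theta'',\theta'']+O(|x|^4).
\end{align*}
Let $\mathcal G\subset\mathcal P_0$ be the span of the coordinates of $K'$, and $\Pi$ the orthogonal projector on $\mathcal G$. Then $\theta'\cdot K'=\Pi\rho$ and $\theta'^TB'\theta'=\E[\rho(\Pi\rho)^2]$.

Let $C$ be the third derivative of $|R|^2$ at $0$. Elements of $\mathcal G$ have $\theta''=0$. So the curvature term disappears from $C$ when two of its arguments are in $\mathcal G$, and
\begin{align}\label{cub}
C[a,b,\rho]=-2\,\E\big[(\rho+2\Pi\rho)\,ab\big]\qquad(a,b\in\mathcal G,\ \rho\in\mathcal P_0).
\end{align}

\emph{Step 3: the subrank.} Since $K'$ has invertible covariance, there are points $z_0,\dots,z_{d-1}$ in the support of $K$ such that $z_0',\dots,z_{d-1}'$ are linearly independent. Let $a_0,\dots,a_{d-1}\in\mathcal G$ be the dual linear forms, so that $a_i(z_k)=1\{i=k\}$.

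A polynomial that vanishes almost surely vanishes on the support. Hence $u\mapsto u(z_k)-u(z_0)$ is a well-defined linear functional on the polynomials of degree at most $2$, viewed in $L^2$. It vanishes on constants, so it equals $\E[u_ku]$ for some $u_k\in\mathcal P_0$. The map $I+2\Pi$ is invertible on $\mathcal P_0$, and we put $c_k=-\frac12(I+2\Pi)^{-1}u_k$. By (\ref{cub}), for $1\le i,j,k\le d-1$,
\begin{align*}
C[a_i,a_j,c_k]=a_i(z_k)a_j(z_k)-a_i(z_0)a_j(z_0)=1\{i=j=k\}.
\end{align*}
So $C$ has subrank at least $d-1$. \qed

\subsection*{Proof of Theorem \ref{main}}

Relation (\ref{m1}) follows from Theorem \ref{thE} and Lemma \ref{lemsub}. We keep the notation of the previous proof and write $\gamma=\gamma_d$.

\emph{Step 1: the bootstrap expansion.} Complete $X$ into an orthonormal basis $\wt X$ of the centred polynomials in $K$ of degree at most $10$. Let $\wh\mu$ be the empirical mean of $\wt X$. The empirical moments of $X$ of order at most $5$ are affine functions of $\wh\mu$. For $\mu$ near $0$, let $y$ consist of its first $D$ coordinates and put
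\begin{align*}
R_\mu(x)=\mathcal R\big(\eta(\theta(y),\Sigma(y))+\theta(x),\ \Sigma(y+x)\big).
\end{align*}
This map is smooth in $(\mu,x)$, with $R_\mu(0)=0$ and $R_0=R$. The resampled points lie in the support of $K$, so
\begin{align*}
\Lambda^*=n\,|R_{\wh\mu}(\ol{X^*}-\ol X)|^2
\end{align*}
whenever $\wh\mu$ and $\ol{X^*}-\ol X$ are small. By the formula for $\mathrm D_\theta\mathcal R$ after (\ref{root}), the vector $\mathrm DR_{\wh\mu}(0)(X_1^*-\ol X)$ has identity covariance under $\P^*$.

Define $\Phi_\mu$ by (\ref{ext}) with $R_\mu$ in place of $R$. Now $J=I+O(|\mu|)$, so (U2) holds uniformly for small $\mu$. Let $\pi(x;\mu)$ be given by (\ref{pi}), using $\Phi_\mu$ and the centred moments determined by $\mu$. The density $w_h$ is smooth in $\mu$, with derivatives of Gaussian decay. Hence $\pi(x;\mu)$ is smooth in $\mu$ uniformly in $x$, and Lipschitz in $x$ uniformly in $\mu$. Also $\pi(\cdot\,;0)=\pi$.

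On an overwhelming event, $|\wh\mu|\le n^{-1/2+\delta}$ and the finitely many empirical moments needed in Proposition \ref{core} are bounded. On this event (U1)--(U3) hold under $\P^*$ for the vectors $X_i^*-\ol X$ and the map $\Phi_{\wh\mu}$, with $C_j=\mathrm D^j|R|^2(0)$. Therefore
\begin{align}\label{bootexp}
\sup_x\Big|\P^*(\Lambda^*\le x)-G_d(x)-\frac{\pi(x;\wh\mu)}n\Big|\lesssim n^{-\gamma+\eps}.
\end{align}

\emph{Step 2: the quantiles.} Put $b(\mu)=-\pi(c_\alpha;\mu)/G_d'(c_\alpha)$, $v=\nabla b(0)$ and $x_n=c_\alpha+b(0)/n$. Since $G_d'(c_\alpha)>0$ and $\pi$ is Lipschitz in $x$, we can invert Theorem \ref{thE} and (\ref{bootexp}). This gives $q_n(\alpha)=x_n+O(n^{-\gamma+\eps})$ and, on an overwhelming event,
\begin{align}\label{quant}
\wh q(\alpha)=c_\alpha+\frac{b(\wh\mu)}n+O(n^{-\gamma+\eps})=x_n+n^{-3/2}v\cdot\wt S+O(n^{-\gamma+\eps}),\qquad \wt S=\sqrt n\,\wh\mu.
\end{align}
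As $\wh\mu=O_\P(n^{-1/2})$, (\ref{m3}) follows from (\ref{bootexp}), (\ref{quant}) and Theorem \ref{thE}. If $d\ge26$ then $\gamma>3/2$, and (\ref{quant}) shows that $n^{3/2}(\wh q(\alpha)-q_n(\alpha))$ converges in law to $\mathcal N(0,|v|^2)$.

\emph{Step 3: the level.} We now apply Proposition \ref{core} to the vectors $\wt X_i$. We use the map that acts as $\Phi_0$ on the first $D$ coordinates and as the identity on the others. Conditions (U1)--(U3) still hold, since the rank and the subrank are unchanged by adding coordinates. On an overwhelming event, $T_0=\wh\Lambda$ and $U=\wt S+O(n^{-1/2+2\delta})$. By (\ref{quant}), on such an event,
\begin{align*}
\wh\Lambda-\wh q(\alpha)=T_v-x_n+O(n^{-\gamma+\eps}).
\end{align*}
Since $F_v$ is Lipschitz, Proposition \ref{core} gives
\begin{align*}
\P\big(\wh\Lambda\le\wh q(\alpha)\big)=F_v(x_n)+O(n^{-\gamma+\eps}).
\end{align*}
With $v$ replaced by $0$, the same proposition and Theorem \ref{thE} give $F_0(x_n)=1-\alpha+O(n^{-\gamma+\eps})$. It remains to show that $F_v(x_n)-F_0(x_n)=O(h^4)$, where $h=n^{-1/2}$.

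Write $w_h=w_0+O(he^{-c|u|^2})$. Here $w_0$ is the standard normal density. The two domains of integration differ only where $\big||u'|^2-x_n\big|\lesssim h^3(1+|u''|)$. The remainder therefore contributes $O(h^4)$. Under $w_0$, with $\zeta$ standard normal,
\begin{align*}
\P\big(|\zeta'|^2-h^3v\cdot\zeta\le x_n\big)&=\P\big(|\zeta'-h^3v'/2|^2\le x_n+h^3v''\cdot\zeta''+h^6|v'|^2/4\big)\\
&=\E\,G_d(x_n+h^3v''\cdot\zeta'')+O(h^6)=G_d(x_n)+O(h^6).
\end{align*}
The second equality holds because the noncentrality parameter is $O(h^6)$. The third holds because $\zeta''$ is centred and $G_d$ is smooth near $c_\alpha$. This proves (\ref{m2}). \qed

\subsection*{Proof of Remark \ref{remC}}

Suppose that, in addition to (U1) and (U2), we have $|\E e^{\ii\xi\cdot X_1}|\le1-c'$ for $c\le|\xi|\le n^3$, with $c'>0$. The low-frequency argument in the proof of Proposition \ref{core} then works for all $t\le n^2$. Indeed, the derivatives of $g_t$ of order $l$ are $O(n^{l(2+\delta)})$, so $|\xi|>n^3$ contributes $O(n^{-A})$. For $c\sqrt n\le|\xi|\le n^3$, the Fourier transforms of the law of $S$ and of $\psi_h$ are exponentially small. Taking $n^2$ as the cut-off in (\ref{ess}) gives Proposition \ref{core} with $\gamma=2$.

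Under the assumption of the remark, the additional condition holds for $\wt X$ and for $X$. On an overwhelming event it also holds for the empirical law of $X$. To see this, apply Hoeffding's inequality on a grid of mesh $1/n$ in $\{|\xi|\le n^3\}$, and note that the empirical characteristic function is Lipschitz with constant $\ol{|X|}\lesssim1$. The proof of Theorem \ref{main} is otherwise unchanged. \qed

\end{document}
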